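\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\vir}{{\operatorname{vir}}}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\Tg{T_{\log}}
\newcommand\ii{\mathrm i}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bw{\mathbf w}
\newcommand\pp{\mathsf p}
\newcommand\gc{\mathsf g}
\newcommand\hk{\operatorname{hk}}

\title[All-genus WDVV recursion for projective threefolds]{All-genus WDVV recursion for projective threefolds and the Toda equation}
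\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective threefold containing a Hirzebruch surface whose normal bundle is its relative canonical bundle. Up to deformation, the blow-up of any threefold at two points is of this kind. We prove an all-genus WDVV recursion for the Gromov--Witten invariants of $Y$ in all curve classes. It implies the recursion of Bousseau and Wu for $\cO_X(-D)$, together with a version for rational curves $D$ of any self-intersection. We deduce a closed formula for local scrolls over curves of any genus, and a recursion for the Block--G\"ottsche counts of rational plane curves.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{All-genus recursion}
Let $Y$ be a smooth projective threefold over $\C$. We identify $H^4(Y,\Q)$ with $H_2(Y,\Q)$ and denote connected Gromov--Witten invariants by $\langle\cdots\rangle_{g,\beta}$. For a curve class $\beta\neq0$ put $m_\beta=c_1(Y)\cdot\beta$, and for $u,\gamma\in H^4(Y,\Q)$ put
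\[
F_\beta(u)\coloneqq\sum_{g\geq0}\langle u^{m_\beta}\rangle_{g,\beta}\,h^{2g-2+m_\beta},\qquad
F^{\gamma\gamma}_\beta(u)\coloneqq\sum_{g\geq0}\langle \gamma,\gamma,u^{m_\beta-2}\rangle_{g,\beta}\,h^{2g-2+m_\beta}.
\]
Here $u^m$ stands for $m$ insertions of $u$, and a bracket with a negative number of insertions is zero. Throughout the paper,
\[\ii=\sqrt{-1},\qquad q=e^{\ii h},\qquad [j]=2\sin(jh/2),\qquad\text{so that}\quad q^j+q^{-j}-2=-[j]^2.\]

The definition also makes sense for the total space of $\cO_X(-D)$, where $D$ is a nef divisor on a smooth projective surface $X$ and $D\cdot\beta>0$. There $m_\beta=\Tg\cdot\beta$ with $\Tg=-K_X-D$. We take for $u$ the point class of $X$ and simply write $F_\beta$. Bousseau and Wu \cite[Theorem 1.1]{BW} proved that, if $D$ is ample of virtual genus $0$ and $\Tg\cdot\beta\geq3$, then
\begin{equation}\label{eqn:BW}
F_\beta=\sum_{\beta_1+\beta_2=\beta}F_{\beta_1}F_{\beta_2}\left(q^{D\cdot\beta_1}+q^{-D\cdot\beta_1}-2\right)\binom{\Tg\cdot\beta-3}{\Tg\cdot\beta_1-1}.
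\end{equation}
In genus $0$ this is a WDVV equation \cite{FW}. Their hypotheses force $X$ to be $\PP^2$ or a Hirzebruch surface, and their proof goes through quiver moduli, following Reineke and Weist \cite{RW}. They point out that a proof within Gromov--Witten theory is missing, and they raise the problem of finding such recursions for other Fano threefolds.

Our main result is a recursion for projective threefolds, valid in every curve class, from which \eqref{eqn:BW} follows. A \emph{root surface} in $Y$ is a Hirzebruch surface $S\simeq\FF_n$ in $Y$, with a ruling $S\to\PP^1$, such that $N_{S/Y}\simeq\omega_{S/\PP^1}$. Let $f$ be the class of a fiber and $\delta$ the class of a section of square $-n$. By adjunction, the condition is equivalent to
\[c_1(Y)\cdot f=0,\qquad c_1(Y)\cdot\delta=2.\]
We then have $S\cdot f=-2$ and $S\cdot\delta=n$.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth projective threefold with a root surface $S$, and let $u\in H^4(Y,\Q)$ satisfy $S\cdot u=0$. For every coset $\bar\beta\in H_2(Y,\Z)/\Z f$ with $m=c_1(Y)\cdot\bar\beta\geq3$, we have
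\begin{equation}\label{eqn:main}
\sum_{\beta\in\bar\beta}F^{ff}_\beta(u)=\frac12\sum_{\beta_1+\beta_2\in\bar\beta}F_{\beta_1}(u)F^{ff}_{\beta_2}(u)\left(q^{S\cdot\beta_1}+q^{-S\cdot\beta_1}-2\right)\binom{m-3}{m_{\beta_1}-1}.
\end{equation}
Both sums have finitely many nonzero terms.
\end{thm}

\begin{ex}\label{ex:roots}
By deformation invariance, it suffices that some deformation of $Y$ contains a root surface. This happens in the following cases.
\begin{enumerate}
\item $Y$ is the blow-up of an arbitrary smooth projective threefold at two points. Move the second point onto the first exceptional divisor. Then $S=E-E'$ and $f=l-l'$, where $l,l'$ are lines in the exceptional divisors $E,E'$.
\item $Y$ is the blow-up of a threefold along two nearby members of a one-parameter family of smooth rational curves whose normal vector field vanishes nowhere. The second curve tends to a section of $E$, and again $S=E-E'$.
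\item $Y=X\times\PP^1$, where $X$ deforms to a surface with a $(-2)$-curve $C$. Then $S=C\times\PP^1$.
\end{enumerate}
Among Fano threefolds, these include $(\PP^1)^3$, the product of $\PP^1$ with a del Pezzo surface of degree at most $7$, the blow-up of $\PP^3$ along two skew lines, and the blow-up of a quadric at two general points.
\end{ex}

Theorem \ref{thm:main} is extracted from an identity that allows descendants. For a formal insertion $\bu=\sum_ju_j\psi^j$ with $u_j\in H^{\mathrm{even}}(Y)$, and for a divisor class $H$, set
\[
\cF(\bu)\coloneqq\sum_{g,m,\beta}\frac{h^{2g-2}Q^\beta}{m!}\langle\bu^m\rangle_{g,\beta},\qquad
\Delta_H\cF(\bu)\coloneqq\cF(\bu+\ii hH)+\cF(\bu-\ii hH)-2\cF(\bu).
\]
Constant stable maps are included if they have at least one marking. We write $\partial_\gamma$ for the derivative with respect to $u_0$ in the direction $\gamma$.

\begin{thm}\label{thm:toda}
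Let $S\simeq\FF_n$ be a root surface in $Y$. Set $Q^f=1$, and let all the $u_j$ be orthogonal to $S$ and $f$ for the Poincar\'e pairing. Then
\begin{equation}\label{eqn:toda}
h^2\partial_f^2\cF(\bu)=2(-1)^{n-1}Q^\delta\exp\left(\tfrac12\Delta_S\cF(\bu)\right).
\end{equation}
\end{thm}

\begin{rmk}
The proof reduces \eqref{eqn:toda} to the Toda equation for $\PP^1$, proved by Okounkov and Pandharipande \cite{OP2}. That the theory of $D$ enters the higher genus theory of $\cO_X(-D)$ was discovered by Bousseau, Fan, Guo and Wu \cite{BFGW}. The idea of obtaining a quadratic equation from the class $E-E'$ on a double blow-up goes back to Fintushel and Stern \cite{FS} in Donaldson theory.

Equation \eqref{eqn:main} controls sums over cosets of $\Z f$, so it does not in general determine all invariants of $Y$. It does not apply directly to threefolds of Picard rank one, which have no root surface.
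\end{rmk}

\subsection{Fibered threefolds and local surfaces}
Let $\pi:Y\to B$ be a morphism to a smooth projective curve. A class $\beta$ is \emph{vertical} if $\pi_*\beta=0$, and $\cF^{\mathrm v}$ denotes the vertical part of $\cF$. For vertical classes the sum over a coset disappears, as does the restriction on the insertions.

\begin{thm}\label{thm:vert}
Suppose that a fiber of $\pi$ is $X_1+X_2$, where the $X_i$ are smooth surfaces meeting transversally along $D\simeq\PP^1$. Let $n\in\Z$ be the self-intersection of $D$ in $X_1$. Let $\gamma=A\cdot X_1$, where $A\in H^2(Y,\Q)$ and $A\cdot D=1$. Then for all $\bu$,
\begin{equation}\label{eqn:vtoda}
h^2\partial_\gamma^2\cF^{\mathrm v}(\bu)=(-1)^{n-1}Q^D\exp\left(\Delta_{X_1}\cF^{\mathrm v}(\bu)\right).
\end{equation}
In particular, for every $u\in H^4(Y,\Q)$ and every vertical $\beta$ with $m_\beta\geq3$,
\begin{equation}\label{eqn:vrec}
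F^{\gamma\gamma}_\beta(u)=\sum_{\beta_1+\beta_2=\beta}F_{\beta_1}(u)F^{\gamma\gamma}_{\beta_2}(u)\left(q^{X_1\cdot\beta_1}+q^{-X_1\cdot\beta_1}-2\right)\binom{m_\beta-3}{m_{\beta_1}-1}.
\end{equation}
\end{thm}

This applies to any smooth rational curve $D$ in any smooth projective surface $X$: take for $Y$ the blow-up of $X\times\PP^1$ along $D\times\{0\}$, which compactifies $\cO_X(-D)$. When $D$ is nef, the result can be stated on $\cO_X(-D)$ itself.

\begin{cor}\label{cor:nef}
Let $D\subset X$ be a smooth rational curve with $D^2\geq0$. Let $D\cdot\beta>0$ and $\Tg\cdot\beta\geq3$, and restrict the sum in \eqref{eqn:BW} to classes with $D\cdot\beta_i>0$. If $D^2>0$, then \eqref{eqn:BW} holds. If $D^2=0$, then it holds after adding $[D\cdot\beta]^2F_{\beta-D}$ to the right-hand side.
\end{cor}

The extra term is the all-genus form of the one found for $\FF_1$ in genus $0$ in \cite[Appendix A]{BW}.

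\subsection{Divisors of arbitrary genus}
For ample $D$, we also treat the cases excluded by the other two hypotheses of \eqref{eqn:BW}, on the genus and on $\Tg\cdot\beta$. If some effective class has $\Tg\cdot\beta>0$, then $K_X+D$ is negative on an extremal ray, which has length at least $2$. Hence $(X,D)$ is $\PP^2$ with a line or a conic, or it is a \emph{scroll}: $X$ is a $\PP^1$-bundle over a curve $C$, and $D\cdot f=1$ for the fiber class $f$. For $\PP^2$, recursion \eqref{eqn:BW} determines everything from degrees $1$ and $2$.

For a scroll, let $\gc$ be the genus of $C$, which is the virtual genus of $D$. Put $n=D^2$ and $\beta_0=D+(2\gc-2)f$. Every class is of the form $\beta=k\beta_0+mf$ with $m=\Tg\cdot\beta$. For $k=0$ we have $F_f=1/[1]$ by \cite{P}, and $F_{mf}=0$ for $m\geq2$ because no fiber contains two general points. Denote by $c(\square)$ and $\hk(\square)$ the content and the hook length of a box in a partition $\lambda$.

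\begin{thm}\label{thm:scroll}
For every scroll with $D$ ample and $(\gc,n)\neq(0,2)$,
\begin{equation}\label{eqn:scroll}
\sum_{k\geq1,\,m\geq0}F_{k\beta_0+mf}\,y^k\frac{t^m}{m!}
=\log\sum_\lambda y^{|\lambda|}\prod_{\square\in\lambda}\left(-q^{c(\square)}\right)^{n+3\gc-3}[\hk(\square)]^{2\gc-2}\,e^{-[1]\,t\,q^{c(\square)}}.
\end{equation}
For $(\gc,n)=(0,2)$, the equality holds for the coefficients of $t^m$ with $m\geq1$.
\end{thm}

\begin{rmk}
For $\gc=0$, the formula solves \eqref{eqn:BW} and supplies the initial terms left undetermined in \cite{BW}. Its lowest coefficients in $t$ are related to local curves in \cite{GNS}, and to the Kronecker moduli studied in \cite{ACMR}. Sums of this shape are known to be Toda tau functions \cite{NT}. For $\gc>0$, recursion \eqref{eqn:BW} can fail (Appendix \ref{sec:ex}).
\end{rmk}

\subsection{Refined counts of plane curves}
Let $BG_d(q)$ be the Block--G\"ottsche polynomial \cite{BG} of rational plane curves of degree $d$. Its values at $q=1$ and $q=-1$ are the Kontsevich and Welschinger numbers. It can be computed by floor diagrams \cite{BG}; Theorem \ref{thm:vert} gives a recursion of WDVV type. Define polynomials $R_{i,j}(x)$ for $i,j\geq0$, and $G_{i,j}(x)$ for $i\neq j$, by
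\begin{equation}\label{eqn:R}
\sum_{i,j}R_{i,j}\,Q_1^iQ_2^j=Q_1\exp\Big(-\sum_{i\neq j}\frac{[i-j]^2}{[1]^2}\,G_{i,j}\,Q_1^iQ_2^j\Big)
\end{equation}
and the following rule. We set $G_{0,1}=1-x$. Every other $G_{i,j}$ satisfies $G_{i,j}''=R_{i,j}$, and is divisible by $x^2$ if $i>j$ and by $(1-x)^2$ if $i<j$. This determines all these polynomials by induction on $i$.

\begin{thm}\label{thm:BG}
For every $d\geq1$,
\[BG_d(q)=-\frac{(3d-1)!}{d}\int_0^1R_{d,d}(x)\,dx.\]
\end{thm}

\subsection{Organization of the paper}
Theorems \ref{thm:main} and \ref{thm:toda} are proved in Section \ref{sec:proof}. Section \ref{sec:vert} deduces Theorem \ref{thm:vert} and Corollary \ref{cor:nef}. Sections \ref{sec:scroll} and \ref{sec:BG} treat scrolls and plane curves. Section \ref{sec:num} contains sample computations, and Appendix \ref{sec:ex} two counterexamples.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:toda}}\label{sec:proof}
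We say that a series $Z(a,b)$ has \emph{property} (H) if
\[
Z(-a,-b)=Z(a,b)\qquad\text{and}\qquad h^2\,\partial_b^2Z(0,0)=2(-1)^{n-1}Q^\delta\,Z(\ii h,0).
\]
We will show that $\exp\cF(\bu+aS+bf)$ has this property. Both conditions are linear in $Z$, so they pass through degeneration and localization formulas.

Our series are formal in the Novikov and insertion variables, with coefficients that are Laurent series in $h$. The substitution $a=\ii h$ converges. Indeed, a connected term has at most a double pole in $h$, and if it involves only $a$ and $h$, then it comes from constant maps, where the pole is accompanied by $a^3$.

Write $S=\PP(L\oplus\cO)$ with $\deg L=n$. Let $\pp$ be the point class of $\PP^1$, and let $x=c_1(L)=n\pp$.

\subsection{A local curve}
Let $\cF^{\PP^1}$ be the descendant potential of $\PP^1$, with genus weight $\hbar^{2g-2}$ and Novikov variable $\mathsf Q$. The non-equivariant limit of the theorem of \cite[Section 0.3]{OP2} is
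\begin{equation}\label{eqn:OP}
\hbar^2\partial_\pp^2\cF^{\PP^1}(\mathbf t)=\mathsf Q\exp\left(\cF^{\PP^1}(\mathbf t+\hbar\cdot1)+\cF^{\PP^1}(\mathbf t-\hbar\cdot1)-2\cF^{\PP^1}(\mathbf t)\right).
\end{equation}
Let $\C^*$ act on $N=L\oplus L^{-1}$ with weights $z$ and $-z$. Let $p$ be the universal curve and $\phi$ the universal map over $\bM_{g,m}(\PP^1,k)$. Denote by $\cF^{\mathrm{tw}}$ the potential of $\PP^1$ twisted by the equivariant Euler class $e(-Rp_*\phi^*N)$, with weights $h^{2g-2}Q^{k\delta}$.

\begin{lem}\label{lem:tw}
For every formal insertion $\bw$, the series $\Phi(a,b)=\cF^{\mathrm{tw}}\big(\bw+(z+x)(a+b\pp)\big)$ satisfies
\begin{equation}\label{eqn:Phi}
h^2\partial_b^2\Phi(0,0)=(-1)^{n-1}Q^\delta\exp\big(\Phi(\ii h,0)+\Phi(-\ii h,0)-2\Phi(0,0)\big).
\end{equation}
\end{lem}

\begin{proof}
We remove the twist by Riemann--Roch, as is done for an elliptic curve in \cite{BFGW}. By Serre duality, the twisting class is $(-1)^{kn+g-1}$ times the Euler class of
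\[V=Rp_*(\phi^*L\otimes\omega_p)-Rp_*\phi^*L,\]
taken with weight $z$. Let $K=c_1(\omega_p)$. The Todd class of $p$ is $K/(e^K-1)$ plus a class supported on the nodes, and the latter is killed by $K$. Since $x^2=0$, we get
\[\operatorname{ch}V=p_*\big((1+\phi^*x)K\big)=2g-2+p_*(K\phi^*x).\]
The twisting class is therefore
\[(-1)^{kn}(\ii z)^{2g-2}\exp\big(p_*(K\phi^*x)/z\big).\]

We have $p_*(K\phi^*x)=\kappa-\sum_jev_j^*x$, where $\kappa=p_*(\psi_{m+1}ev_{m+1}^*x)$. Inserting $\kappa^r$ is the same as adding $r$ markings with insertion $x\psi$. This holds because $\psi_{m+1}$ vanishes on the sections of $p$, and because the correction in $\kappa=p^*\kappa+\psi_{m+1}ev_{m+1}^*x$ is killed by $ev_{m+1}^*x$. Hence
\[
\cF^{\mathrm{tw}}(\bw)=\cF^{\PP^1}\big((1-x/z)\bw+x\psi/z\big)\Big|_{\hbar=\ii zh,\ \mathsf Q=(-1)^nQ^\delta}
\]
up to terms of degree at most $1$ in $\bw$. The unstable case $(g,m,k)=(0,2,0)$ contributes zero on the right, since $x^2=0$ and $\psi=0$ on $\bM_{0,3}$.

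The shift by $x\psi/z$ is allowed in \eqref{eqn:OP}: for dimension reasons, each coefficient of either side is polynomial in the variable attached to $\pp\psi$. Finally $(1-x/z)(z+x)=z$. So $a=\pm\ii h$ shifts $\mathbf t$ by $\pm\hbar\cdot 1$, and $\partial_b=z\partial_\pp$. Now \eqref{eqn:Phi} follows from \eqref{eqn:OP}.
\end{proof}

\subsection{A model threefold}
Let $P=S\times_{\PP^1}S$, with diagonal $\Gamma$ and with the involution exchanging the factors. Call $0$ and $\infty$ the sections of $S$ with normal bundles $L$ and $L^{-1}$. Let $H_i$ be the pullback of the section $0$ from the $i$-th factor, and let $\alpha=H_1-H_2$. Then $\alpha|_\Gamma=0$.

Let $\bv$ be a descendant insertion fixed by the involution. Let $Z^P(a,b)$ be the generating series of possibly disconnected invariants of $P$ with insertion $\bv+\alpha(a+b\pp)$. A class $\beta$ of degree $k$ over $\PP^1$ is weighted by $Q^{k\delta}y^{\Gamma\cdot\beta}$. As $\Gamma$ is relatively ample, only finitely many effective classes have a given weight.

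\begin{prop}\label{prop:abs}
The series $Z^P$ has property \textup{(H)}.
\end{prop}

\begin{proof}
Let $(\C^*)^2$ scale $L$ in the two factors with weights $z_1,z_2$. Lift $\bv$ to equivariant classes fixed by the involution combined with $z_1\leftrightarrow z_2$. The equivariant invariants are polynomials in $z_1,z_2$, so it is enough to prove (H) for $z_1=z_2=z$.

There are four fixed curves: the \emph{diagonal} ones $(0,0)$ and $(\infty,\infty)$, and $D_+=(0,\infty)$, $D_-=(\infty,0)$. Virtual localization \cite{GP} expresses $Z^P$ as a sum over graphs; see \cite{CGT} for toric bundles. Every edge joins a diagonal vertex to a vertex over $D_\pm$. An edge of degree $d$ has tangent weights $w=\pm(z_i+x)/d$ at its ends, and contributes a class whose only denominators are $z_1+x$ and $z_2+x$. A stable vertex contributes an integral over stable maps to $\PP^1$, twisted by the normal bundle, with a denominator $w-\psi$ for each incident edge. An unmarked unstable vertex of valence two has the denominator $w+w'$. The factors are glued by the K\"unneth decomposition of the diagonal of $\PP^1$.

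\emph{Poles.} The only poles along $z_1=z_2$ come from denominators $w+w'$. At a diagonal vertex the two weights have the same sign. So a pole occurs only at a vertex over $D_\pm$ that joins two edges of equal degree, going to different diagonal curves. Call such a configuration a \emph{bridge}.

Moving a bridge from $D_+$ to $D_-$ exchanges $z_1$ and $z_2$ in its own factors and in the weights at its two ends, and changes nothing else. Give the $j$-th bridge of a graph its own copy $(z_1^j,z_2^j)$ of the parameters in those places. The contribution of the graph then has the form $G/\prod_j(z_1^j-z_2^j)$, where $G$ is regular when all parameters are equal to $z$. Summing over the positions of the bridges symmetrizes this expression in each pair, which removes the poles. After this summation we may put $z_1=z_2=z$. The insertion $\alpha$ then vanishes at diagonal vertices and equals $\pm(z+x)$ on $D_\pm$.

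\emph{Stars.} A \emph{star} is a vertex over $D_\pm$ together with its edges, other than a bridge. Attach to each edge of a star a formal variable which records its degree, the diagonal curve where it ends, and the K\"unneth class $1$ or $\pp$ at that end. Let $\Phi(a,b)$ be the generating series of stars over $D_+$.

The normal bundle of $D_+$ is $N$. So the stable stars contribute $\cF^{\mathrm{tw}}(\bw+(z+x)(a+b\pp))$, where $\bw$ is $\bv|_{D_+}$ plus an expression linear in the edge variables. An unstable star has at most one marking, so its contribution is affine in $(a,b)$. Such terms do not affect \eqref{eqn:Phi}. Thus $\Phi$ satisfies \eqref{eqn:Phi} by Lemma \ref{lem:tw}.

The involution exchanges $D_+$ and $D_-$, preserves $\bv$ and the edge variables, and changes the sign of $\alpha$. Hence the series of stars over $D_-$ is $\Phi(-a,-b)$. Let $\mathbb E$ be the linear map which sends a monomial in the edge variables to the sum over all ways of completing the corresponding edges by diagonal vertices and bridges. It does not depend on $a,b$, and
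\[Z^P(a,b)=\mathbb E\big(e^{\Phi(a,b)+\Phi(-a,-b)}\big).\]
The exponential is even in $(a,b)$. Its second derivative in $b$ at the origin is $2\partial_b^2\Phi(0,0)e^{2\Phi(0,0)}$. By \eqref{eqn:Phi} it has property (H), and therefore so does $Z^P$.
\end{proof}

\subsection{Relative invariants}
Let $\bu_0$ be a descendant insertion pulled back from $\PP^1$. Let $\mu$ be a partition whose parts are weighted by a basis of $H^*(\Gamma)$. Denote by $Z_\mu(a,b)$ the series of possibly disconnected invariants of $P$ relative to $\Gamma$, with contact condition $\mu$, insertion $\bu_0+\alpha(a+b\pp)$ and weight $Q^{k\delta}$. The next argument is a form of the relative/descendant correspondence of Maulik and Pandharipande \cite{MP}.

\begin{prop}\label{prop:rel}
Every $Z_\mu$ has property \textup{(H)}.
\end{prop}

\begin{proof}
In Proposition \ref{prop:abs}, take $\bv=\bu_0+\sum t_{j,\eta}\psi^{j-1}\iota_*\eta$. Here $j\geq1$, the class $\eta$ runs through the basis, and $\iota$ is the inclusion of $\Gamma$. Degenerate $P$ to the normal cone of $\Gamma$, and specialize the classes $\iota_*\eta$ to the new component $P'$, which is a $\PP^1$-bundle over $\Gamma$. Since $\alpha|_\Gamma=0$, the degeneration formula \cite{Li} gives
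\[Z^P=M\sum_\mu Z_\mu M_\mu,\]
with $M$ and $M_\mu$ independent of $a,b$. The invertible factor $M$ collects the components in $P'$ without contact points. A component of genus $g$ with $r\geq1$ contact points enters $M_\mu$ with the power $h^{2g-2+2r}$. So $M_\mu$ has no pole at $h=0$, and at $h=0$ only components with $g=0$, $r=1$ remain. Moreover, in degree $0$ over $\PP^1$ the exponent of $y$ in $M_\mu$ is at least $|\mu|$, with equality only for classes in the fibers of $P'\to\Gamma$.

Apply to $Z_\mu$ one of the linear expressions whose vanishing constitutes (H), and call the result $w_\mu$. By Proposition \ref{prop:abs}, $\sum w_\mu M_\mu=0$. Suppose that some $w_\mu$ is nonzero. Among the nonzero terms of all the $w_\mu$, choose a monomial in $(Q^\delta,\bu_0)$ of least degree, then the least value $e$ of $|\mu|$, then the least power of $h$. The corresponding coefficient of $y^e$ gives a nontrivial relation
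\[\sum_{|\mu|=e}c_\mu\prod_{(d,\eta)\in\mu}g_{d,\eta}(t)=0,\qquad c_\mu\in\C.\]
Here $g_{d,\eta}$ is the series of genus $0$ fiber class invariants of $P'$ with one contact point, of order $d$ and with weight dual to $\eta$.

The coefficient of $t_{j,\eta'}$ in $g_{d,\eta}$ vanishes for $j<d$, since the moduli space has virtual dimension $d$ over $\Gamma$. For $j=d$ it is $\delta_{\eta\eta'}$ times the invariant $\langle\pp\psi^{d-1}\,|\,(d)\rangle=1/d!$ of $\PP^1$ relative to a point \cite{OP1}. The series $g_{d,\eta}$ thus have independent linear terms, so they are algebraically independent. This contradicts the relation.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:toda}]
Degenerate $Y$ to the normal cone of $S$. The new component is $P_0=\PP(\omega_{S/\PP^1}\oplus\cO)$, attached along its section at infinity $S_\infty$. Specialize the insertions $S$ and $f$ to $S_0$ and $S_0\cdot\pp$, where $S_0$ is the zero section. Extend $\bu$ by pullback. By the orthogonality assumption, $\bu|_S$ is the pullback of an insertion $\bu_0$ on $\PP^1$.

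The pair $(P_0,S_\infty)$ deforms to $(P,\Gamma)$. To see this, consider the $PGL_2$-equivariant family
\[\big\{(\ell,[\xi:w],\epsilon)\in\PP^1\times\PP(\mathfrak{sl}_2\oplus\C)\times\C\ \big|\ \xi\text{ acts on the line }\ell\text{ by }\epsilon w\big\},\]
with the divisor $w=0$. For $\epsilon=0$ it is $\PP(\omega_{\PP^1}\oplus\cO)$ with its section at infinity. For $\epsilon\neq0$, the lines $\ell$ and $\operatorname{im}(\xi-\epsilon w)$ identify it with $\PP^1\times\PP^1$ with its diagonal. Twisting by the principal bundle of $S\to\PP^1$ gives the required deformation. The class $S_0$ becomes $\pm\alpha$, because $\alpha$ spans the kernel of $H^2(P)\to H^2(\Gamma)$ and both classes have square $-2$ on a fiber.

We next check that $Q^f=1$ makes sense. By the degeneration formula, a class with a nonzero invariant is $\beta=\beta'+\beta''$. Here $\beta'$ is zero or effective, and $S\cdot\beta'\geq0$. The class $\beta''$ is the image of a class on $P_0$ which is zero or effective on $P$, and which has degree $S\cdot\beta'$ on $\Gamma$. If $k$ is its degree over $\PP^1$, then $\beta''\equiv k\delta$ modulo $f$. Let $A$ be ample on $Y$ and let $A'=A+\frac12(A\cdot f)S$. Then $A'\cdot f=0$ and
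\[A'\cdot\beta\geq A\cdot\beta'+kA\cdot\delta.\]
So only finitely many such $\beta$ have bounded degree on $A'$, and only $\beta=0$ has degree zero. We complete the Novikov ring with respect to this degree.

The degeneration formula now reads
\[\exp\cF(\bu+aS+bf)=\sum_\mu C_\mu\,Z_\mu(\pm a,\pm b),\]
where the $C_\mu$ are built from the relative invariants of $(Y,S)$ and do not depend on $a,b$. By Proposition \ref{prop:rel}, the left-hand side has property (H). Evenness gives $\partial_f\cF(\bu)=0$ and $\cF(\bu+\ii hS)-\cF(\bu)=\frac12\Delta_S\cF(\bu)$. Dividing the second condition in (H) by $\exp\cF(\bu)$ yields \eqref{eqn:toda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bu=htu$. Constant maps contribute to $\cF(htu+aS)$ only multiples of $a$ and $a^3$, which cancel in $\Delta_S\cF$. By the divisor equation, \eqref{eqn:toda} becomes
\[
\sum_\beta F^{ff}_\beta(u)\,Q^\beta\frac{t^{m_\beta-2}}{(m_\beta-2)!}=2(-1)^{n-1}Q^\delta\exp\Big(-\frac12\sum_\beta[S\cdot\beta]^2F_\beta(u)\,Q^\beta\frac{t^{m_\beta}}{m_\beta!}\Big).
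\]
The $t$-derivative of the left-hand side is therefore the left-hand side times the $t$-derivative of the exponent. Its coefficient of $Q^{\bar\beta}t^{m-3}/(m-3)!$ is \eqref{eqn:main}.
\end{proof}

\section{Fibered threefolds and local surfaces}\label{sec:vert}
A double cover of the base turns a reducible fiber into a root surface. We use this to prove Theorem \ref{thm:vert} and Corollary \ref{cor:nef}.

\begin{proof}[Proof of Theorem \ref{thm:vert}]
Let $X_1+X_2$ be the fiber over $0\in B$. Choose a rational function $w$ on $B$ with simple zeros and poles, such that $w(0)=0$ and $\pi$ is smooth over its other zeros and poles. For $\epsilon$ near $0$, let $B_\epsilon$ be the double cover $v^2=w+\epsilon^2$, and let $Y_\epsilon=Y\times_BB_\epsilon$. The family of the $Y_\epsilon$ is smooth except along $D\times\{v=\epsilon=0\}$. There it has the equation
\[x_1x_2=(v-\epsilon)(v+\epsilon),\]
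where $x_i$ is a local equation of $X_i$.

Let $X_1^\pm=\{x_1=0,\ v=\pm\epsilon\}$. Blowing up $X_1^+$ produces a smooth projective family, the usual simultaneous resolution of an $A_1$-singularity. Its central fiber $\widetilde Y_0$ is the crepant resolution of $x_1x_2=v^2$. The exceptional divisor is a $\PP^1$-bundle $S\to D$, and the fiber $v=0$ of $\widetilde Y_0$ is $X_1+S+X_2$. The $X_i$ meet $S$ in disjoint sections $D_i$ of squares $\mp n$. Therefore
\[N_{S/\widetilde Y_0}=\cO_S(-D_1-D_2)=\omega_{S/D},\]
and $S\simeq\FF_{|n|}$ is a root surface.

The divisor of $x_1$ on $\widetilde Y_0$ is $2X_1+S$. So $X_1^+$ and $X_1^-$ specialize to $X_1+S$ and $X_1$, in some order. Moreover $f=A\cdot S$. Up to a common sign, $S$ and $f$ thus deform to $X_1^+-X_1^-$ and $A\cdot X_1^+-A\cdot X_1^-$ on $Y_\epsilon$.

Classes pulled back from $Y$ are orthogonal to $S$ and $f$. Apply Theorem \ref{thm:toda} to the pullback of $\bu$, keep the vertical classes, and push them forward to $H_2(Y,\Z)$. This sends $f$ to $0$ and $\delta$ to $D$. We compute both sides on $Y_\epsilon$ with $\epsilon\neq0$. A connected vertical curve cannot meet both fibers $v=\pm\epsilon$, so invariants with insertions supported on both of them vanish. The map $Y_\epsilon\to Y$ is \'etale along each of the two fibers and maps it isomorphically to $X_1+X_2$. So an invariant with insertions supported on just one of them equals the corresponding invariant of $Y$. It follows that $\partial_f^2\cF$ becomes $2\partial_\gamma^2\cF^{\mathrm v}$, and $\Delta_S\cF$ becomes $2\Delta_{X_1}\cF^{\mathrm v}$.

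This proves \eqref{eqn:vtoda}. Recursion \eqref{eqn:vrec} follows as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
Let $Y$ be the blow-up of $X\times\PP^1$ along $D\times\{0\}$. Let $X_1\simeq X$ be the strict transform of the fiber over $0$, and $X_2$ the exceptional divisor. Let $\mathcal D$ be the strict transform of $D\times\PP^1$. The complement in $Y$ of $\mathcal D$ and the fiber over $\infty$ is $\cO_X(-D)$, with zero section $X_1$.

Since $D^2\geq0$, the divisor $\mathcal D$ is nonnegative on vertical curves. We may thus restrict \eqref{eqn:vtoda} to classes with $\mathcal D\cdot\beta=0$. These are the classes coming from $H_2(X_1,\Z)$, and they satisfy $X_1\cdot\beta=-D\cdot\beta$.

If $D\cdot\beta>0$, a connected curve of class $\beta$ has a component in $X_1$. It lies entirely in $X_1$, because an irreducible curve in $X_2$ of degree zero on $\mathcal D$ is either $D$ or disjoint from $X_1$. Take $A$ pulled back from $X$, and let $u$ be the pullback of the point class. Then $\gamma|_{X_1}=-u|_{X_1}$, and so $F_\beta(u)=F_\beta$, and $F_\beta^{\gamma\gamma}(u)=F_\beta$ if $m_\beta\geq2$. We obtain
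\begin{equation}\label{eqn:ltoda}
\sum_\beta F^{\gamma\gamma}_\beta(u)\,Q^\beta\frac{t^{m_\beta-2}}{(m_\beta-2)!}=(-1)^{n-1}Q^D\exp\Big(-\sum_{D\cdot\beta>0}[D\cdot\beta]^2F_\beta\,Q^\beta\frac{t^{m_\beta}}{m_\beta!}\Big).
\end{equation}
The right-hand side shows that a class with $D\cdot\beta=0$ occurs on the left only if $D^2=0$ and $\beta=D$. In that case its coefficient is $-1$. Differentiating in $t$ gives the corollary.
\end{proof}

\section{Local scrolls}\label{sec:scroll}
We prove Theorem \ref{thm:scroll} by cutting the base curve into pieces, in the manner of Bryan and Pandharipande \cite{BP}. No piece needs to be computed: the Toda equation and a dimension count determine all that we use.

Let $Z(y,t)=\sum_kZ_k(t)y^k$ and $\widetilde Z(y,t)=\sum_k\widetilde Z_k(t)y^k$ be the exponentials of the left and right sides of \eqref{eqn:scroll}.

\subsection{Rational scrolls}
Assume that $\gc=0$. Then $D=\beta_0+2f$ and $D\cdot\beta_0=n-2$. Separating the term $F_f=1/[1]$ in \eqref{eqn:ltoda} gives
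\begin{equation}\label{eqn:stoda}
\partial_t^2\log Z(y,t)=(-1)^{n-1}y\,e^{-[1]t}\,\frac{Z(q^{n-2}y,qt)\,Z(q^{2-n}y,q^{-1}t)}{Z(y,t)^2}.
\end{equation}

\begin{lem}\label{lem:hankel}
For $\gc=0$, the series $\widetilde Z$ also satisfies \eqref{eqn:stoda}.
\end{lem}

\begin{proof}
For $j\geq0$ put $x_j=-[1]q^j/(1-q^{-1})$. Define $w_j$ by $w_0=1$ and
\[w_j/w_{j-1}=(-1)^{n-1}y\,q^{(n-3)j+1}/[j]^2.\]
Let $\varphi(t)=\sum_jw_je^{tx_j}$. By the Cauchy--Binet formula,
\[\tau_N\coloneqq\det\big(\varphi^{(i+j)}\big)_{0\leq i,j<N}=\sum_{j_1>\dots>j_N\geq0}\ \prod_{r<s}(x_{j_r}-x_{j_s})^2\prod_rw_{j_r}e^{tx_{j_r}}.\]
The Desnanot--Jacobi identity gives $\partial_t^2\log\tau_N=\tau_{N+1}\tau_{N-1}/\tau_N^2$.

Write $j_r=\lambda_r+N-r$, and let $\tau_N^0$ be the term of the empty partition. By the hook-content formula, the ratio of the Vandermonde determinants for $\lambda$ and $\emptyset$ is
\[s_\lambda(1,q,\dots,q^{N-1})=q^{(N-1)|\lambda|/2}\prod_{\square\in\lambda}\frac{[N+c(\square)]}{[\hk(\square)]}.\]
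Each box also contributes $(w_j/w_{j-1})e^{t(x_j-x_{j-1})}$ with $j=N+c(\square)$. Hence $\tau_N/\tau_N^0$ is the part of $\widetilde Z(q^{(n-2)N}y,q^Nt)$ indexed by partitions with at most $N$ rows. Finally, $\log\tau_N^0$ is affine in $t$, and
\[\frac{\tau^0_{N+1}\tau^0_{N-1}}{(\tau^0_N)^2}=\frac{w_N}{w_{N-1}}\,q^{2N-2}(x_N-x_0)^2e^{t(x_N-x_{N-1})}=(-1)^{n-1}q^{nN}y\,e^{-[1]q^Nt}.\]
After rescaling $y$ and $t$, this gives \eqref{eqn:stoda} modulo $y^N$ for every $N$.
\end{proof}

\subsection{Gluing}
Write $X=\PP(V)$, with $\cO_X(-D)$ the tautological subbundle, so that $\deg V=-n$. The threefold $\cO_X(-D)$ is the blow-up of $V$ along its zero section. It is a bundle over $C$ whose fiber $\Sigma$ is the blow-up of $\C^2$ at the origin. Let $E\subset\Sigma$ be the exceptional curve, and let $\C^*$ scale $V$ with weight $s$. The point class of $X$ has the equivariant lift $\theta=-[E]$, where $E$ is placed in one fiber.

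For an arbitrary $V$ of rank $2$ and $r$ points of $C$, consider the equivariant invariants relative to the $r$ fibers, with $m$ insertions of $\theta$. By deformation invariance they depend on $(C,V)$ only through $(\gc,n)$. We allow disconnected domains, but require every component to have positive degree over $C$. We sum over all classes of degree $k$ over $C$, with weight $h^{2g-2+\ell+m}$, where $\ell$ is the number of contact points. This weight is multiplicative under gluing. If $r=0$ and $D$ is ample, the value at $s=0$ is the coefficient of $t^m/m!$ in $Z_k$.

Since $\int_\Sigma1=s^{-2}$, $\int_\Sigma E=0$ and $\int_\Sigma E^2=-1$, the diagonal class of $\Sigma$ is
\begin{equation}\label{eqn:diag}
s\otimes s-E\otimes E.
\end{equation}
So we give each contact point the weight $s$ or $E$. We use four blocks with $C=\PP^1$: the \emph{cap}, the \emph{tube}, the \emph{twisted tube} and the \emph{pants}, with $(n,r)=(1,1),(0,2),(1,2),(0,3)$ respectively.

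\begin{lem}\label{lem:blocks}
The connected invariants of the blocks are regular at $s=0$. They vanish there unless
\begin{enumerate}
\item all contact weights are $E$, or
\item all contact weights are $s$, there is no insertion $\theta$, and the block is a cap or a tube.
\end{enumerate}
\end{lem}

\begin{proof}
Take $V=\cO\oplus\cO(-n)$. A connected curve of positive degree over $C$ maps onto a constant section of $V$, so the moduli space is proper over $\C^{2-n}$. Let $\ell_0$ be the number of weights $s$. The classes $E$ and $\theta$ are supported over the origin. If one of them is inserted, the invariant therefore lies in $s^{\ell_0}\Q[s]$. Otherwise $\ell_0\geq r$, and it lies in $s^{\ell_0+n-2}\Q[s]\subset s^{r+n-2}\Q[s]$.
\end{proof}

Glue blocks by the degeneration formula and set $s=0$. By \eqref{eqn:diag}, all pieces of a connected curve have the same type, (1) or (2). Such a curve passes through every block and every relative fiber. So type (2) cannot occur if there is a twisted tube, a pair of pants, or a relative fiber with all weights $E$. For two caps joined by tubes, type (2) multiplies $Z$ by a series independent of $t$.

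Let $\mathcal V_k$ be the vector space over $\C((h))$ spanned by the partitions of $k$ with all weights $E$. Gluing gives it a nondegenerate symmetric pairing $(\,,)$. The pants define a commutative product on $\mathcal V_k$, compatible with the pairing. It is associative, since the four-pointed sphere can be cut in two ways. The cap defines an element $\sigma$, and the twisted tube is multiplication by $\sigma$. The tube with one insertion $\theta$ defines a self-adjoint operator $\Theta$. Moving $\theta$ between the legs of the pants gives $\Theta(vv')=\Theta(v)v'$.

Place every $\theta$ on a tube of its own. We obtain
\begin{equation}\label{eqn:tqft}
Z_k(t)=\big(\sigma^{n-1},e^{t\Theta}\sigma\big)\quad(\gc=0,\ n\geq3),\qquad
Z_k(t)=\operatorname{tr}\big(\mathsf G^{\gc-1}\sigma^ne^{t\Theta}\big)\quad(\gc\geq1,\ n\geq1).
\end{equation}
Here $\mathsf G$ is multiplication by $\sum_iv_iv^i$, for dual bases $v_i$ and $v^i$. For $(\gc,n)=(0,2)$, the first formula gives $Z$ up to a factor independent of $t$. These cases cover all scrolls with $D$ ample.

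\begin{proof}[Proof of Theorem \ref{thm:scroll}]
For a partition $\lambda$ of $k\geq1$, set
\[e_\lambda=-[1]\sum_{\square\in\lambda}q^{c(\square)},\qquad \rho_\lambda=\prod_{\square\in\lambda}\big(-q^{c(\square)}\big),\qquad H_\lambda=\prod_{\square\in\lambda}[\hk(\square)].\]
The $e_\lambda$ are nonzero. They are distinct, since a partition is determined by its contents.

Let $\gc=0$ and $n\geq3$. We prove $Z_k=\widetilde Z_k$ by induction on $k$. Equation \eqref{eqn:stoda} determines $\partial_t^2Z_k$ from $Z_1,\dots,Z_{k-1}$. By Lemma \ref{lem:hankel}, there are $c_0,c_1\in\C((h))$ with
\[Z_k(t)=\sum_{|\lambda|=k}\rho_\lambda^{n-3}H_\lambda^{-2}e^{te_\lambda}+c_0+c_1t.\]
Let $\chi$ be the characteristic polynomial of $\Theta$. By \eqref{eqn:tqft} we have $\chi(\partial_t)Z_k=0$, so every $e_\lambda$ is a root of $\chi$. But the degree of $\chi$ is the number of partitions of $k$. So these are all its roots, and $\chi(0)\neq0$. This forces $c_0=c_1=0$.

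The operator $\Theta$ therefore has simple spectrum, with orthogonal eigenvectors $v_\lambda$. From $\Theta(vv')=\Theta(v)v'$ we get $v_\lambda v_\mu=0$ for $\lambda\neq\mu$, and $v_\lambda^2$ is a multiple of $v_\lambda$. This multiple is nonzero, because $e^{te_\lambda}$ occurs in $(\sigma^2,e^{t\Theta}\sigma)$. Normalize the $v_\lambda$ to be idempotent, and write $\sigma=\sum\sigma_\lambda v_\lambda$. Both expressions in \eqref{eqn:tqft} become
\[\sum_{|\lambda|=k}(v_\lambda,v_\lambda)^{1-\gc}\,\sigma_\lambda^n\,e^{te_\lambda}.\]
The cases $(\gc,n)=(0,3)$ and $(0,4)$ show that $\sigma_\lambda=\rho_\lambda$ and $(v_\lambda,v_\lambda)=\rho_\lambda^{-3}H_\lambda^{-2}$. The sum is thus $\widetilde Z_k$ for all $\gc$ and $n$.
\end{proof}

\section{Refined counts of plane curves}\label{sec:BG}
To prove Theorem \ref{thm:BG}, we use the Fano threefold $Y$ obtained by blowing up $\PP^2\times\PP^1$ along $D\times\{0\}$, where $D$ is a line. Here $X_1=\PP^2$ and $X_2=\FF_1$. Let $l$ be a line in $X_1$ and $f$ a fiber of $X_2$. The effective vertical classes are $\beta=il+jf$ with $i,j\geq0$, and
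\[m_\beta=2i+j,\qquad X_2\cdot\beta=-X_1\cdot\beta=i-j.\]
Let $\sigma_1$ and $\sigma_2$ be the strict transforms of $\{p\}\times\PP^1$ for $p\notin D$ and $p\in D$ respectively. Then $\sigma_1$ misses $X_2$, the curve $\sigma_2$ misses $X_1$, and $\sigma_1=\sigma_2+f$.

\begin{lem}\label{lem:van}
Let $m=2i+j\geq2$. The following hold in every genus, in the class $il+jf$.
\begin{enumerate}
\item If $i\geq j$, then $\langle l,\sigma_2^{m-1}\rangle=0$. If $i>j$, then also $\langle\sigma_2^m\rangle=0$.
\item If $i\leq j$, then $\langle f,\sigma_1^{m-1}\rangle=0$. If $i<j$, then also $\langle\sigma_1^m\rangle=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Degenerate $Y$ to the normal cone of $X_1$ in case (1), and of $X_2$ in case (2). Keep the sections in $Y$, and specialize $l$ or $f$ to the new component. A contributing curve has a part in $Y$. It also has a part in the new component, because it carries $l$ or $f$, or because $i\neq j$. Let $i'l+j'f$ be the class of the part in $Y$, and $e\geq1$ its total contact order. By the dimension constraint, the number of section insertions is at most $2i'+j'$. Equality requires all contacts to be simple, with weight $1$ on the side of $Y$.

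In case (1) we have $j'=j$ and $e=j-i'$. The bound is $3j-2e<m-1$, so nothing contributes.

In case (2) we have $i'\leq i$ and $e=i'-j'$. The bound is $3i'-e\leq3i-1\leq m-1$. The only possibility is $i=j=i'$ and $e=1$, with weight $1$ on the side of $Y$. The part in the new component is then connected, and is contracted by the projection to $D$. It must pass through a given point and meet a given curve $f$. We can place these over different points of $D$, so the contribution is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
For $(i,j)\neq(0,0)$ and $m=2i+j$, put
\[\widehat G_{i,j}(x)=\frac{F_{il+jf}(\sigma_2+xf)}{m!\,[1]^{m-2}}.\]
Apply Theorem \ref{thm:vert} with the roles of $X_1$ and $X_2$ exchanged. Take for $A$ the hyperplane class of $\PP^2$, so that $\gamma=f$, and let $\bu=h(\sigma_2+xf)$. With $Q_1=[1]^2Q^l$ and $Q_2=[1]Q^f$, equation \eqref{eqn:vtoda} says that $\widehat G_{i,j}''$ and $\widehat G_{i,j}$ satisfy \eqref{eqn:R}. By \cite{P},
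\[\widehat G_{0,1}=X_2\cdot(\sigma_2+xf)=1-x.\]

Let $m\geq2$. For $i<j$, Lemma \ref{lem:van}(2) shows that $\widehat G_{i,j}$ and its derivative vanish at $x=1$. For $i\geq j$, Lemma \ref{lem:van}(1) gives
\[\langle f,\sigma_2^{m-1}\rangle=\langle l+f,\sigma_2^{m-1}\rangle,\]
and $l+f$ is the class of a line in a general fiber. If $i>j$, no curve of class $il+jf$ meets that fiber. So $\widehat G_{i,j}$ and its derivative vanish at $x=0$. We conclude that $\widehat G_{i,j}=G_{i,j}$ for $i\neq j$, and that $\widehat G''_{d,d}=R_{d,d}$.

For $i=j=d$ we have $\widehat G'_{d,d}(1)=0$ by Lemma \ref{lem:van}(2). Since $Y$ is a product near a general fiber,
\[\langle l+f,\sigma_2^{3d-1}\rangle_{g,d(l+f)}=d\int_{[\bM_{g,3d-1}(\PP^2,d)]^\vir}(-1)^g\lambda_g\prod_{r=1}^{3d-1}ev_r^*([pt]).\]
By Arg\"uz and Bousseau \cite[Theorem A]{AB}, the sum of these integrals with weights $h^{2g-2+3d}$ is $[1]^{3d-2}BG_d(q)$. Hence
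\[\frac{d\,BG_d(q)}{(3d-1)!}=\widehat G'_{d,d}(0)=-\int_0^1R_{d,d}(x)\,dx.\qedhere\]
\end{proof}

\section{Numerical results}\label{sec:num}

Case I: $Y=(\PP^1)^3$. Let $l_1,l_2,l_3$ be the classes of the factors. Then $f=l_1-l_2$, $\delta=l_3$ and $n=0$. With point insertions, the part of \eqref{eqn:toda} of degree $1$ in $Q^{l_3}$ is
\[\sum_{i+j=m}\ \sum_{g\geq0}\langle f,f,[pt]^m\rangle_{g,\,il_1+jl_2+l_3}\,h^{2g}=-2\left(-\frac{[1]^2}{h^2}\right)^m.\]
In genus $0$ this can be checked in the quantum cohomology of $\PP^1\times\PP^1$ with both parameters equal to $Q$, where $f\star f=2Q-2[pt]$ and $[pt]\star[pt]=Q^2$.

\medskip
Case II: scrolls. For $m>0$, define BPS invariants by $F_{k\beta_0+mf}=\sum_gn_g[1]^{2g-2+m}$. For $\gc=0$, Theorem \ref{thm:scroll} gives
\[F_{2\beta_0+3f}=5[1]-[1]^3\quad(n=3),\qquad F_{2\beta_0+2f}=-4+[1]^2\quad(n=4).\]
These agree with the entries $(2,3)$ for $\FF_1$ and $(2,4)$ for $\FF_2$ in the tables of \cite{BW}. For the elliptic scroll with $n=1$, it gives
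\begin{equation}\label{eqn:ell}
F_{\beta_0+mf}=-(-[1])^m,\qquad F_{2\beta_0+mf}=(-[1])^m\big(q(1+q)^m+q^{-1}(1+q^{-1})^m-2^{m-1}\big).
\end{equation}

\begin{table}[htb]
\centering
\caption{BPS invariants of the local elliptic scroll with $D^2=1$}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $(k,m)$ & $g=1$ & $g=2$ & $g=3$ & $g=4$ & $g=5$\\
\hline $(2,1)$ & $-3$ & $5$ & $-1$ & $0$ & $0$\\
\hline $(2,2)$ & $6$ & $-18$ & $8$ & $-1$ & $0$\\
\hline $(2,3)$ & $-12$ & $56$ & $-41$ & $11$ & $-1$\\
\hline
\end{tabular}
\end{table}

Case III: plane curves. Recursion \eqref{eqn:R} starts with
\[G_{1,0}=\frac{x^2}{2},\quad G_{1,2}=\frac{(1-x)^4}{24},\quad R_{1,1}=x-1,\quad R_{2,2}=-\frac{(1-x)^4}{24}-\frac{x^2(1-x)^2}{4}.\]
This gives $BG_1=BG_2=1$. The next step gives $8!\int_0^1R_{3,3}\,dx=-24-3[2]^2/[1]^2$, and so the known value $BG_3=q+10+q^{-1}$.

\appendix
\section{Two counterexamples}\label{sec:ex}
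Recursion \eqref{eqn:vrec} does not extend to classes that are not vertical. Take $Y$ as in Section \ref{sec:BG}, with $X_2$ in the role of $X_1$. Let $\gamma=u=f$ and $\beta=l+\sigma_2$, so that $m_\beta=3$. Since $X_1\cdot\beta<0$, a curve of class $\beta$ consists of a line in $X_1$ and a curve of class $\sigma_2$. These are disjoint, so the left-hand side of \eqref{eqn:vrec} is zero. The right-hand side is
\[-[1]^2F_{\sigma_2}(f)\,F_l^{ff}(f)=-[1].\]

Recursion \eqref{eqn:BW} does not extend to ample divisors of positive genus. Take the elliptic scroll with $n=1$ and $\beta=2\beta_0+3f$. By \eqref{eqn:ell}, the left-hand side is $-12h^3+O(h^5)$. The right-hand side is
\[-[1]F_{2\beta_0+2f}+[1]^3[2]^2=-6h^3+O(h^5).\]

\end{document}
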